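\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Multi-bump Solutions and Sliding Families for a Strongly Indefinite Periodic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract:} We consider $-\Delta u+V(x)u=f(x,u)$ on $\R^N$ with periodic coefficients, $0$ in a spectral gap, and a superlinear $f$ that need not be odd or monotone. S.~Chen obtained $m$-bump solutions assuming that there are only finitely many solutions of low energy, up to translation. For smooth $f$ we show that it suffices that these solutions form a set with compact connected components. Moreover, the spacing does not depend on the number of bumps, which may be infinite. We also show that the hypothesis cannot be deleted. In every dimension there are equations whose nontrivial solutions, up to any prescribed multiple of the linking level, all have the same energy. In dimension one this can hold for all nontrivial solutions.

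\medskip
{\bf Key words:} semilinear Schr\"odinger equation, multi-bump solutions, Conley index, Nash--Moser iteration.\\
2020 Mathematics Subject Classification: 35J20, 35J61, 37B30
\end{quote}

\section{Introduction and main results}

This paper is concerned with the equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=f(x,u),\qquad x\in\R^N,\quad N\ge1,
\end{equation}
under the hypotheses of Chen \cite{Chen}:
\begin{description}
\item[$\bf(V_1)$] $V\in L^\infty(\R^N)$ is $\Z^N$-periodic.
\item[$\bf(V_2)$] $L=-\Delta+V$ satisfies $\inf\sigma(L)<0\notin\sigma(L)$.
\item[$\bf(f_1)$] $f(x,t)$ is measurable and $\Z^N$-periodic in $x$, and $C^1$ in $t$.
\item[$\bf(f_2)$] $|f_t(x,t)|\le C(|t|^{q-2}+|t|^{p-2})$ with $2<q<p<2^*$, the critical Sobolev exponent.
\item[$\bf(f_3)$] $0<\gamma F(x,t)\le tf(x,t)$ for $t\ne0$, where $\gamma>2$ and $F(x,t)=\int_0^tf(x,s)\,ds$.
\end{description}
The solutions in $X=H^1(\R^N)$ form the critical set $K$ of
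\[
J(u)=\frac12\int_{\R^N}(|\nabla u|^2+Vu^2)-\int_{\R^N}F(x,u).
\]
Put $K^b=\{u\in K:J(u)\le b\}$. Two solutions are \emph{geometrically different} if they are not $\Z^N$-translates of each other. An \emph{$m$-bump solution} is one that is close in $X$ to a sum of $m$ widely separated nontrivial solutions, its bumps. Let $c_k$ be the linking value of the problem with period $k$ (see Section~2), and put
\[
c_*=\liminf_{k\to\infty}c_k,\qquad c_0=\sup_kc_k<\infty .
\]
Chen proved that $K$ contains infinitely many geometrically different solutions. He also proved that it contains infinitely many geometrically different $m$-bump solutions for each $m\ge2$, provided that
\begin{description}
\item[$(*)$] $K^b/\Z^N$ is finite for some $b>c_0$.
\end{description}
The bumps belong to $K^b$, and the distance required between them depends on $m$. We replace $(*)$ by the following condition.
\begin{description}
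\item[$(**)$] For some $b>c_*$: {\bf(a)} every connected component of $K^b$ is compact; {\bf(b)} the set $\Sigma$ of finite sums of numbers from $J(K^b)$ has empty interior.
\end{description}
Part (b) is automatic when $f$ is smooth in $t$ (Lemma~\ref{sard}), for instance for the Kerr nonlinearity. Both parts hold when $K^b$ is countable, so $(*)$ implies $(**)$. Our main results are as follows.

\begin{theorem}\label{T1}
Assume $\bf(V_1)$, $\bf(V_2)$, $\bf(f_1)$--$\bf(f_3)$ and $(**)$. There is a nonempty compact set $\mathcal C\subset K^b\setminus\{0\}$ with the following property. For every $\e>0$ there is $\ell$ such that, for every nonempty finite or infinite set $A\subset\Z^N$ whose points are at least $\ell$ apart, \eqref{eq} has a bounded solution $u$ with
\[
\min_{w\in\mathcal C}\|u-w(\cdot-a)\|_{H^1(\Omega_a)}<\e\quad\text{for all }a\in A,
\]
where $\Omega_a=\{x:|x-a|=\dist(x,A)\}$. In particular, there are infinitely many geometrically different $m$-bump solutions for every $m\ge2$.
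\end{theorem}

\begin{corollary}\label{cor}
Under $\bf(V_1)$, $\bf(V_2)$ and $\bf(f_1)$--$\bf(f_3)$ alone, \eqref{eq} has $2^{\aleph_0}$ geometrically different bounded solutions.
\end{corollary}

One would like to dispense with $(**)$. For positive definite $L$ the familiar obstruction is the autonomous equation, whose solutions slide freely. Condition $\bf(V_2)$ excludes constant potentials, so one might expect multi-bump solutions always to exist in a gap. They do not.

\begin{theorem}\label{T2}
Let $N\ge1$ and $M\ge1$. There exist $V$ and $f\in C^\infty(\R^N\times\R)$ satisfying $\bf(V_1)$, $\bf(V_2)$, $\bf(f_1)$--$\bf(f_3)$, a number $c\in(0,c_*]$, and a continuous map $\R^N\ni y\mapsto u_y\in K$ with $J(u_y)=c$ and $u_{y+j}=u_y(\cdot-j)$ for $j\in\Z^N$, such that:
\begin{description}
\item[\rm(1)] if $N=1$, then $K=\{0\}\cup\{\pm u_y:y\in\R\}$;
\item[\rm(2)] if $N\ge2$, then $K^{Mc_0}=\{0\}\cup\{u_y:y\in\R^N\}$.
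\end{description}
\end{theorem}

An $m$-bump solution made of these bumps would have energy near $mc$. So in (1) there are no multi-bump solutions at all, and in (2) there are none with $2\le m<M$ and bumps in $K^{Mc_0}$. Thus Theorem~\ref{T1} fails without (a) in every dimension. For $N\ge2$ we do not decide whether multi-bump solutions must appear at some energy that is not controlled by $c_0$. We also do not know whether (a) can fail for a pure power.

Variational gluing goes back to S\'er\'e and to Coti Zelati and Rabinowitz \cite{CR}. A spacing independent of the number of bumps was obtained by Angenent \cite{An} for nondegenerate solutions, and under countability conditions by S\'er\'e \cite{Se} for convex Hamiltonian systems and by Montecchiari \cite{Mo} for positive definite $L$. In the definite case, Ackermann and Weth \cite{AW} glue compact sets of solutions, and Montecchiari and Rabinowitz \cite{MR} use a connectedness condition in the spirit of (a). For strongly indefinite problems the closest results besides \cite{Chen} are those of Alama and Li \cite{AL}, Ackermann \cite{Ac}, and Kryszewski and Szulkin \cite{KS}. They glue a fixed number of isolated solutions, under convexity or monotonicity assumptions. Recently Bieganowski \cite{Bi} obtained nondegenerate bumps for a related equation by perturbing $V$. To our knowledge, neither uniform spacing under Chen's hypotheses nor a counterexample in a gap was known.

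For Theorem~\ref{T1} we keep the idea of \cite{Chen} of extracting a topologically nontrivial bump from periodic approximations. We replace critical groups by the Conley index in a uniformly local norm. A rotation between two copies of the equation, familiar from cut-and-paste arguments in index theory, gives a product formula that is uniform in the number of bumps. For Theorem~\ref{T2} we insert small deep wells into an autonomous equation. They create negative spectrum but hardly change $L^{-1}$. We then correct $f$ so that the reduced energy becomes exactly constant. This step is modelled on the construction of Zoll families in geometry \cite{AMN,ABB}, and uses H\"ormander's fixed point form of the Nash--Moser method \cite{Ho}. Finally, the sliding solutions attract each other and cannot be in equilibrium.

Sections 2--4 lead to Theorem~\ref{T1}, and Sections 5 and 6 to Theorem~\ref{T2}. Two technical lemmas are proved in Section~7.

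\medskip
\noindent{\bf Notation.} $Q=[-\frac12,\frac12]^N$, $|u|_j=\|u\|_{H^1(Q+j)}$ for $j\in\Z^N$, and $X_*$ is the space with norm $\|u\|_*=\sup_j|u|_j$. \emph{Local convergence} is convergence in $H^1_{loc}$. On bounded subsets of $X_*$ it is given by the metric $d(u,v)=\sup_j2^{-|j|}|u-v|_j$. Homology has coefficients in $\Z_2$, and $p'=p/(p-1)$.

\section{The periodic problems and their gradient flows}

Let $E_k$ be the space of $k\Z^N$-periodic $H^1_{loc}$ functions, with the usual $H^1$ scalar product on a period cube. Let $J_k$ be the energy on that cube and $J_k^b=\{J_k\le b\}$. We include $E_\infty=X$, $J_\infty=J$. Let $Y_k$ and $Z_k$ be the negative and positive spectral subspaces of $L$ in $E_k$. The periodic spectra lie in $\sigma(L)$ \cite[XIII.16]{RS}. Hence $L^{-1}:E_k^*\to E_k$ is bounded, and $L$ is coercive on $Z_k$, uniformly in $k$.

\begin{lemma}\label{bounds}
The set $\{J_k\le b,\ \|\nabla J_k\|\le1\}$ is bounded uniformly in $k\le\infty$. There is $\delta>0$, independent of $k$, such that $J_k\ge2\delta$ at all nontrivial critical points and on a small sphere of $Z_k$.
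\end{lemma}

\begin{proof}
We have $|f|^{q'}\le Ctf$ for $|t|\le1$ and $|f|^{p'}\le Ctf$ for $|t|\ge1$. So $I=\int uf(x,u)$ satisfies
\[
\|u\|\le C(\|\nabla J_k(u)\|+I^{1/q'}+I^{1/p'}),\qquad(\tfrac12-\tfrac1\gamma)I\le J_k(u)-\tfrac12J_k'(u)u .
\]
This gives the bound. At a nontrivial critical point $\|u\|\le C(\|u\|^{q-1}+\|u\|^{p-1})$, so $\|u\|$, $I$ and $J_k(u)$ are bounded away from zero. The claim about the sphere follows from coercivity and $\bf(f_2)$.
\end{proof}

Let $k<\infty$. Then $\dim Y_k<\infty$ and $J_k$ satisfies the Palais--Smale condition. For $z\notin Y_k$, $\bf(f_3)$ and Fatou's lemma give $J_k\to-\infty$ at infinity in $Y_k+\R z$. Define $c_k=\inf\max_DJ_k\circ h$. Here $D$ runs over the half-balls centred at $0$ in the half-spaces $Y_k+\R_+z$ with $J_k\le0$ on $\partial D$, and $h\in C(D,E_k)$ is the identity on $\partial D$. (In \cite{Chen} one $D$ is fixed, which can only increase $c_k$.) Since $\partial D$ links the small sphere of $Z_k$ homologically \cite[Ch.~II]{Cha}, $c_k\ge2\delta$ is a critical value and
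\begin{equation}\label{link}
H_*(J_k^\beta,J_k^\delta)\ne0\quad\text{for all }\beta>c_k .
\end{equation}

To bound $c_k$, let $e\in L^\infty$ be supported in $Q$, let $e_k$ be its $k\Z^N$-periodization, and put $z=L^{-1}e_k$ and $\kappa_k=\int_Qez$. For $u\in Y_k+sz$ we have $\langle Lu,u\rangle\le2s\int_Qeu-s^2\kappa_k$. So, if $\kappa_k>0$,
\begin{equation}\label{ck}
c_k\le\sup_u\Big\{\frac1{2\kappa_k}\Big(\int_Qeu\Big)_+^2-\int_QF(x,u)\Big\}.
\end{equation}
Also $\kappa_k\to\langle L^{-1}e,e\rangle$ by weak convergence. Take $w\in C_c^\infty(Q)$ with $\langle Lw,w\rangle>0$, and restrict $Lw$ to the set where $F(x,\pm1)\ge1/n$ to obtain $e$. For large $n$ the limit of $\kappa_k$ is positive, and $F\ge(|t|^\gamma-1)/n$ on that set. Hence $c_0<\infty$.

Put $B=(1-\Delta)^{-1}$. On every $E_k$ the negative gradient flow of $J_k$ is
\begin{equation}\label{flow}
\dot u=-BLu+Bf(x,u)=-u+\cN(u),\qquad\cN(u)=B\big((1-V)u+f(x,u)\big).
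\end{equation}
This is also a locally Lipschitz equation in $X_*$. An \emph{orbit} is a solution defined for all $t\in\R$ and bounded in $X_*$.

\begin{lemma}\label{orb}
{\rm(1)} A uniformly bounded sequence of orbits has a subsequence that converges locally to an orbit, uniformly for bounded $t$.

{\rm(2)} Solutions in $E_k$ with $0\le J_k\le b$ on a time interval of length $b+1$ are bounded there in $E_k$, uniformly in $k\le\infty$.

{\rm(3)} There are $r_0,\kappa>0$ with the following property. If $P\subset\Z^N$ and an orbit satisfies $|u(t)|_j\le r_0$ for all $t$ and all $j\notin P$, then $|u(t)|_j\le Ce^{-\kappa\dist(j,P)}$, where $C$ depends only on $\sup_t\|u(t)\|_*$. If $P=\emptyset$, then $u=0$. The same holds for bounded $\R^2$-valued solutions of $\dot u=-BLu+Bh$ with $|h|\le C_1(|u|^{q-1}+|u|^{p-1})$, where $r_0$ depends on $C_1$.
\end{lemma}

\begin{proof}
(1) We have $u(t)=\int_{-\infty}^te^{s-t}\cN(u(s))\,ds$. On bounded sets of $X_*$ the map $\cN$ is continuous for local convergence. Its values are bounded in $W^{2,p'}(Q+j)$, which embeds compactly in $H^1(Q+j)$. Apply the Arzel\`a--Ascoli theorem.

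(2) Since $\int\|\dot u\|^2\le b$, the path has bounded length and contains a point where $\|\nabla J_k\|\le1$. Apply Lemma~\ref{bounds}.

(3) The operator $BL=1+B(V-1)$ is self-adjoint and invertible on $X$, so $\partial_t+BL$ has a bounded inverse on $C_b(\R,X)$. Conjugation by the weight $\exp(-2\kappa\sqrt{1+|x-j|^2})$ changes $BL$ by $O(\kappa)$ in norm. For small $\kappa$, the numbers $m_j=\sup_t|u(t)|_j$ therefore satisfy
\[
m_j\le C\sum_ie^{-2\kappa|i-j|}(m_i^{q-1}+m_i^{p-1})\le C'e^{-\kappa\dist(j,P)}+2Cr_0^{q-2}\sum_ie^{-2\kappa|i-j|}m_i .
\]
For small $r_0$ the last operator has norm at most $\frac12$ on $\ell^\infty$, both with and without the weight $e^{\kappa\dist(j,P)}$. Iterate the inequality.
\end{proof}

Consider critical points $u_n$ of $J_{k_n}$ with bounded energy, where $k_n\to\infty$ or $k_n=\infty$. The cubes with $|u_n|_j>r_0$ are boundedly many per period. Along a subsequence they form clusters of fixed shape that move apart. Lemma~\ref{orb} then gives the usual splitting (cf.\ \cite{Pa}): up to $o(1)$, $u_n$ is a sum of diverging translates of elements of $K$, and the energies add. We record two consequences.
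\begin{description}
\item[\rm(S1)] Each number in $(0,b)\setminus\Sigma$ is a regular value of $J$, and of $J_k$ for large $k$.
\item[\rm(S2)] $(K^b,d)$ is compact. If $u_n\to u$ in $(K^b,d)$ and $\limsup J(u_n)<J(u)+2\delta$, then $u_n\to u$ in $X$. In particular $K^b$ is locally compact in $X$.
\end{description}

\begin{lemma}\label{sard}
If $f$ is $C^\infty$ in $t$ and each $\partial_t^if$ is bounded for bounded $t$, then $\Sigma$ has measure zero.
\end{lemma}

\begin{proof}
By elliptic regularity, $X$ and $X\cap L^\infty$ induce the same topology on $K$, and elements of $K$ vanish at infinity. The map $u\mapsto u-L^{-1}f(x,u)$ is smooth on $X\cap L^\infty$. At points of $K$ its derivative is a compact perturbation of the identity. By Lyapunov--Schmidt reduction, $K$ is covered by countably many smooth finite-dimensional submanifolds of $X\cap L^\infty$. Apply Sard's theorem to $J(u_1)+\dots+J(u_n)$ on their products.
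\end{proof}

\section{Conley indices of multi-bump sets}

We use the Conley index \cite[Chs.~I, III]{Ry} for equations $\dot u=-u+\cN(u)$ in a Hilbert space, with $\cN$ compact and Lipschitz on bounded sets. Write $CH(S)$ for the reduced homology of the index of a compact isolated invariant set $S$. It has the following properties.
\begin{description}
\item[\rm(C1)] It vanishes for the empty set, and does not vanish for a hyperbolic equilibrium. It is invariant under conjugacy, and under homotopies with a common bounded isolating neighbourhood. Moreover $CH(S\times S')=CH(S)\otimes CH(S')$.
\item[\rm(C2)] If $(S',S'')$ is an attractor--repeller pair in $S$ and $CH(S)\ne0$, then $CH(S')\ne0$ or $CH(S'')\ne0$. This includes disjoint unions.
\item[\rm(C3)] If $k<\infty$ and $0<\alpha<\beta$ are regular values of $J_k$, the maximal invariant set in $J_k^{-1}[\alpha,\beta]$ has $CH=H_*(J_k^\beta,J_k^\alpha)$. (This strip is an admissible isolating block by Lemma~\ref{orb}(2).)
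\end{description}

Call a nonempty compact invariant set $S\subset X\setminus\{0\}$ a \emph{bump set} if, for some $r>0$, every orbit that stays within $X_*$-distance $r$ of $S$ lies in $S$. Fix finitely many bump sets and a common $r\le r_0/2$. Fix a smooth cut-off $\chi$ equal to $1$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$.

Let $\ell\le k<\infty$. A \emph{configuration} is a $k\Z^N$-periodic set $A\subset\Z^N$ whose points are at least $\ell$ apart, with a periodic assignment $a\mapsto S_a$ of our bump sets. Put
\[
\cZ(A)=\Big\{\sum_{a\in A}\chi\Big(\frac{\cdot-a}\ell\Big)w_a(\cdot-a):\ w_a\in S_a\text{ periodic in }a\Big\},\qquad
\cU(A)=\{u\in E_k:\dist_*(u,\cZ(A))\le r\}.
\]
Let $S(A)$ be the maximal invariant subset of $\cU(A)$. By Lemma~\ref{orb}(3), $S(\emptyset)=\{0\}$.

\begin{lemma}\label{glue}
For every $\e\in(0,r)$ and all sufficiently large $\ell$, the following hold for all $k\ge\ell$ and all configurations.

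{\rm(1)} Every $u\in S(A)$ is within $X_*$-distance $\e$ of an element of $\cZ(A)$. If $u$ is an equilibrium, one can take $w_a\in S_a\cap K$.

{\rm(2)} If $A$ is the disjoint union of configurations $A'$ and $A''$, then
\[
CH(S(A))\otimes CH(\{0\})\cong CH(S(A'))\otimes CH(S(A'')).
\]
\end{lemma}

\begin{proof}
Let $O(x)$ be the rotation of $\R^2$ by the angle $\frac\pi2\sum_{a\in A''}\chi((x-a)/2\ell)$. It is the identity within distance $\ell/4$ of $A'$, and is $(u,v)\mapsto(-v,u)$ within distance $\ell/4$ of $A''$. Hence
\begin{equation}\label{rot}
O\big(\cZ(A)\times\{0\}\big)=\cZ(A')\times\cZ(A'').
\end{equation}
With $\cN$ acting componentwise, consider on $E_k^2$ the homotopy
\begin{equation}\label{hom}
\dot U=-U+(1-s)\cN(U)+sO^{-1}\cN(OU),\qquad0\le s\le1 .
\end{equation}
We claim that its orbits in $\cU(A)\times\cU(\emptyset)$ are within $X_*$-distance $o(1)$ of $\cZ(A)\times\{0\}$ as $\ell\to\infty$, uniformly in all other data.

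Take such orbits $U_n$ with $\ell_n\to\infty$, and points $j_n\in\Z^N$. As in Lemma~\ref{orb}(1), a subsequence of $U_n(\cdot+j_n)$ converges locally to some $U=(u,v)$. The matrices $O_n(\cdot+j_n)$ tend to a constant rotation $O$, which commutes with $B$ and $L$. Thus
\[
\dot U=-BLU+B\big[(1-s)f(x,U)+sO^{-1}f(x,OU)\big].
\]
If $\dist(j_n,A_n)\to\infty$, then $\|U(t)\|_*\le r_0$, so $U=0$ by Lemma~\ref{orb}(3). If $j_n\in A_n$, we may assume that the attached bump set $S$ is fixed. Then $O$ is the identity or the quarter turn, and the system decouples. The component $u$ solves \eqref{flow} and stays within $r$ of $S$, so it lies in $S$. The component $v$ is small and has the nonlinearity $(1-s)f(x,v)-sf(x,-v)$, so $v=0$.

The first case shows that $|U_n(t)|_j$ is uniformly small when $\dist(j,A_n)\ge R$, for large $R$ and $n$. The elements of the bump sets are also uniformly small for $|j|\ge R$. The second case handles all cubes within distance $R$ of $A_n$. This proves the claim. Taking $s=0$ gives (1), since limits of equilibria are equilibria.

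By the claim, $\cU(A)\times\cU(\emptyset)$ is isolating for every $s$. At $s=0$ its invariant set is $S(A)\times\{0\}$. At $s=1$ the map $O$ conjugates \eqref{hom} to the product flow. By \eqref{rot}, the claim and (1), $O$ maps the invariant set into $\cU(A')\times\cU(A'')$, and $O^{-1}$ maps $S(A')\times S(A'')$ into $\cU(A)\times\cU(\emptyset)$. So the two invariant sets correspond, and (2) follows from (C1).
\end{proof}

\section{Proof of Theorem \ref{T1}}

Assume $(**)$. We need a bump set with nonzero index.

\begin{lemma}
The point $0$ has arbitrarily small open and closed neighbourhoods in $(K^b,d)$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that the component $\Gamma$ of $0$ in $(K^b,d)$ is $\{0\}$. Otherwise choose $u\in\Gamma\setminus\{0\}$ with $J(u)>\sup_\Gamma J-\delta$. The component of $u$ for the norm topology is compact by (a), and $J$ is constant on it by (b). Since $K^b$ is locally compact, this component lies in a compact open subset $W$ of $K^b$ on which $J>J(u)-\delta>0$. By (S2), a sequence in $\Gamma$ that converges locally to a point of $W$ converges in $X$. So $W\cap\Gamma$ is open and closed in $(\Gamma,d)$. It contains $u$ but not $0$, a contradiction.
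\end{proof}

Fix such a neighbourhood $\cO\subset\{|u|_0\le r_0/2\}$, and $\sigma\in(0,r_0/2]$ with $d(\cO,K^b\setminus\cO)>3\sigma$. If all lattice translates of $u$ are within $d$-distance $\sigma$ of $K^b$, we say that $u$ has the \emph{pattern}
\[
\pi(u)=\{j\in\Z^N:d(u(\cdot+j),\cO)>\sigma\}.
\]
If $u$ and $v$ have patterns and $d(u(\cdot+j),v(\cdot+j))\le\sigma$, then $j$ belongs to both patterns or to neither. Outside $\pi(u)$ we have $|u|_j\le r_0$. The number of points of $\pi(u)$ per period is bounded in terms of $\|u\|_{E_k}$.

\begin{lemma}\label{pat}
There are $\theta>0$ and $k_0$ such that, for $k_0\le k\le\infty$, every orbit in $E_k$ whose energy stays in a subinterval of $[0,b]$ of length at most $\theta$ has a pattern, which is independent of time.
\end{lemma}

\begin{proof}
Take such orbits with $\theta_n\to0$ and $k_n\to\infty$, translated arbitrarily in time and by lattice vectors. By Lemma~\ref{orb} a subsequence converges locally to an orbit with values in $X$. The limit is an equilibrium because $\int\|\dot u_n\|^2\le\theta_n$. Its energy is at most $b$. Indeed, apply Fatou's lemma to $\frac12uf-F\ge0$ at times $t_n\in[0,1]$ where the gradient tends to $0$. So the limit lies in $K^b$, which proves that patterns exist. They are constant in time by continuity.
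\end{proof}

\begin{lemma}\label{ess}
There is a bump set $S$, on which $J<b$, such that for every large $\ell$ the configuration $k\Z^N$ labelled by $S$ has nonzero index for infinitely many $k$.
\end{lemma}

\begin{proof}
We pass to subsequences of $k$ without comment.

{\bf Step 1. Choice of a pattern.} Choose $b'\in(c_*,b)\setminus\Sigma$. Cut $[\delta,b']$ at points outside $\Sigma$ into intervals of length at most $\theta$. By \eqref{link} and the exact sequence of a triple, one of them, $[\alpha,\beta]$, has $H_*(J_k^\beta,J_k^\alpha)\ne0$ for infinitely many $k$. By (S1), (C3), Lemma~\ref{pat} and (C2), the orbits in this strip with a certain pattern $\pi_k$ form a set $T_k$ with $CH(T_k)\ne0$. By Lemma~\ref{orb}(3), $\pi_k\neq\emptyset$. We may assume that
\[
\pi_k=\bigcup_{i=1}^n(P_i+a_i^k+k\Z^N),
\]
where the $P_i$ are fixed nonempty finite sets and the $a_i^k$ move apart modulo $k\Z^N$.

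Let $W_i$ be the union of the orbits in $X$ with pattern $P_i$ whose energy stays in a subinterval of $[\delta,\beta]$ of length at most $\theta$. It is compact by Lemma~\ref{orb}. If $u_k$ are orbits in $T_k$, then a subsequence of $u_k(\cdot+a_i^k)$ converges locally to an orbit $w_i$ with pattern $P_i$. By uniform decay, $J_k(u_k(t))\to\sum_iJ(w_i(t))$. Each $J(w_i(t))$ is nonincreasing. It is at least $2\delta$, since the limit points of $w_i$ are nontrivial equilibria. Hence $w_i$ lies in $W_i$.

{\bf Step 2. Choice of the individual energies.} The compact set $\Sigma'=\sum_iJ(W_i\cap K)\subset\Sigma$ misses $\alpha$ and $\beta$. Choose a partition $\Theta$ of $[\delta,\beta]$ by points outside $\Sigma$, with mesh less than $\theta$ and less than $\dist(\{\alpha,\beta\},\Sigma')/n$.

Let $J^{(R)}$ be the energy on $[-R,R]^N$. As $R\to\infty$, this function and its derivative along the flow converge uniformly on $W_i$ to $J$ and $-\|\nabla J\|^2$. Fix $R$ so large that the derivative is negative on $W_i\cap\{J^{(R)}\in\Theta\}$, and that $J^{(R)}(w)$ and $J(w)$ lie in the same component of $\R\setminus\Theta$ for $w\in W_i\cap K$.

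By Step 1, for large $k$ the functions $J^{(R)}(u(\cdot+a_i^k))$ cross the values in $\Theta$ strictly downwards along orbits in $T_k$. Each such value splits any compact invariant subset of $T_k$ into an attractor--repeller pair. Repeated use of (C2) gives components $I_1,\dots,I_n$ of $\R\setminus\Theta$, independent of $k$, such that $CH(T_k')\ne0$. Here $T_k'$ consists of the orbits in $T_k$ with $J^{(R)}(u(\cdot+a_i^k))\in I_i$ for all $i$ and all times.

Let $S_i$ be the union of the orbits in $W_i$ with energy in $I_i$. By the choice of $R$, applied to the limit points of an orbit, it is also the union of the orbits in $W_i$ with $J^{(R)}\in I_i$, and it is compact. It contains the limits $w_i$ of orbits in $T_k'$. In particular it is nonempty, and $I_1+\dots+I_n$ meets $\Sigma'\cap[\alpha,\beta]$. Our choice of mesh gives
\begin{equation}\label{sum}
I_1+\dots+I_n\subset(\alpha,\beta).
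\end{equation}

{\bf Step 3. Each $S_i$ is a bump set.} An orbit that stays sufficiently $X_*$-close to $S_i$ decays uniformly, by Lemma~\ref{orb}(3). So it stays close to $S_i$ in $X$, and its energy lies in $I_i$. By Lemma~\ref{pat} it has a pattern, which must be $P_i$. Thus it lies in $S_i$.

{\bf Step 4. Conclusion.} Let $A_k$ be the configuration that places $S_i$ at $a_i^k+k\Z^N$. Fix a large $\ell$ and then take $k$ large. By Step 2 and uniform decay, $T_k'\subset\cU(A_k)$, so $T_k'\subset S(A_k)$. Conversely, orbits in $S(A_k)$ are close to $\cZ(A_k)$ by Lemma~\ref{glue}(1), and they decay uniformly away from $A_k$. So their energy lies in $(\alpha,\beta)$ by \eqref{sum}, their pattern is $\pi_k$, and their local energies lie in the $I_i$. Hence $S(A_k)=T_k'$. By Lemma~\ref{glue}(2) and translation invariance we can take $S=S_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
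Take $S$ from Lemma~\ref{ess} and put $\mathcal C=S\cap K$. Fix a small $\e'$, and $\ell$ large enough for Lemma~\ref{ess} and for Lemma~\ref{glue} with $\e'$. Given $A$, label $A_k=(A\cap[-\frac k4,\frac k4]^N)+k\Z^N$ by $S$. Adding one point per period at a time, Lemma~\ref{glue}(2) gives $CH(S(A_k))\ne0$ for infinitely many $k$. A nonempty compact invariant set of a gradient flow contains an equilibrium.

Letting $k\to\infty$ we obtain a solution $u\in X_*$ and $w_a\in\mathcal C$ with
\[
\Big\|u-\sum_{a\in A}\chi\Big(\frac{\cdot-a}\ell\Big)w_a(\cdot-a)\Big\|_*\le\e' .
\]
It is bounded by elliptic regularity. Lemma~\ref{orb}(3) gives $|u|_j\le Ce^{-\kappa\dist(j,A)}$ and $|w_a|_j\le Ce^{-\kappa|j|}$, with $C$ independent of $A$, $\e'$ and $\ell$. Thus $\|u-w_a(\cdot-a)\|_{H^1(\Omega_a)}\le CR^{N/2}\e'+Ce^{-\kappa R/2}$ for $1\le R\le\ell/8$. Choose $R$, then $\e'$, then $\ell$. Sets $A$ with $m$ points and diverging mutual distances give infinitely many geometrically different $m$-bump solutions.
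\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $b>c_*$. If the closed set $K^b$ is uncountable, it has cardinality $2^{\aleph_0}$. Otherwise $(**)$ holds, and for small $\e$ and a large integer $\ell$ the subsets of $\ell\Z^N$ give distinct solutions. Each translation class is countable.
\end{proof}

\section{A reduction method and a sliding family}

From now on $r=N+1$ and $p=2+1/r$. Put $G_0=(1-\Delta)^{-1}$, $\kappa_0=\int_QG_01_Q$, and
\[
C_0=\sup_u\Big\{\frac1{\kappa_0}\Big(\int_Qu\Big)_+^2-\frac1{2p}\int_Q(u_+^p-1)\Big\}<\infty .
\]
Let $f_0(t)=\chi_0(t/\tau)t_+^{p-1}$, with primitive $F_0$ vanishing at $0$. Here $0<\tau\le1$, and $\chi_0$ is smooth, nondecreasing, zero exactly on $(-\infty,0]$, and equal to $1$ on $[1,\infty)$. Thus $f_0$ is smooth, vanishes to infinite order at $0$, and satisfies $tf_0\ge pF_0$.

\begin{lemma}\label{U}
For small $\tau$, the equation $-\Delta u+u=f_0(u)$ has a positive, radially decreasing solution $U\in X$ such that $\ker(1-\Delta-f_0'(U))$ is spanned by the $\partial_iU$. If $N\ge2$, every nontrivial solution in $X$ with energy at most $MC_0$ is a translate of $U$.
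\end{lemma}

\begin{proof}
For the nonlinearity $t_+^{p-1}$ the positive radial solution is unique, and the kernel of its linearization comes from translations \cite{Kw}. Since $f_0\to t_+^{p-1}$ in $C^1$, uniformly on $\R$, the implicit function theorem in $H^1_{rad}$ gives a locally unique $U$. The dimension of the kernel cannot increase. All nontrivial solutions are positive, and radially decreasing about some point \cite{GNN}. For $N\ge2$, centred solutions of bounded energy are precompact as $\tau\to0$, because $H^1_{rad}\subset L^p$ is compact. They stay away from $0$, so they converge to the solution for the pure power. Hence they equal $U$ for small $\tau$.
\end{proof}

Fix such a $\tau$, and let $c$ be the energy of $U$. If $N=1$, put $\Lambda=\pi^2$. If $N\ge2$, choose $\Lambda$ above the first Dirichlet eigenvalue of the unit ball, such that $\sqrt\Lambda$ is not a zero of any Bessel function of order $N/2-2+l$, $l=0,1,\dots$. Define
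\[
V_\e(x)=\begin{cases}-\Lambda\e^{-2},&\dist(x,\Z^N)<\e,\\1,&\text{otherwise},\end{cases}\qquad L_\e=-\Delta+V_\e,\qquad G_\e=L_\e^{-1}.
\]
For $v$ supported in $Q$, let $G_\e(j)v=(G_\e v)(\cdot+j)|_Q$. The next lemma is proved in the appendix.

\begin{lemma}\label{green}
For small $\e>0$, $V_\e$ satisfies $\bf(V_1)$ and $\bf(V_2)$, and the following hold with $C$ independent of $\e$.

{\rm(1)} $\|G_\e(j)\|_{L^r\to L^\infty}\le Ce^{-|j|/2}$, and $\|G_\e(j)-G_0(j)\|_{L^r\to L^r}\le o(1)e^{-|j|/2}$ as $\e\to0$.

{\rm(2)} Let $N\ge2$. There are norms $d_\e$ on $\R^N$, with $\nabla d_\e(x)\to x/|x|$ uniformly, such that
\[
\|G_\e(j)\|_{L^r\to L^\infty}\le C\Gamma_\e(j),\qquad\Gamma_\e(j):=(1+|j|)^{-(N-1)/2}e^{-d_\e(j)} .
\]
If $\e\to0$, $|j|\to\infty$ and $j/|j|\to\omega$, then $G_\e(j)/\Gamma_\e(j)$ converges in norm on $L^r(Q)$ to the operator $v\mapsto C_Ne^{-\omega\cdot x}\int_Qe^{\omega\cdot z}v(z)\,dz$, where $C_N>0$.
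\end{lemma}

Let $\cX=L^2(\R^N)\cap L^r(\R^N)$. By (1), duality and interpolation, $G_\e\to G_0$ in operator norm on $\cX$, and $G_\e:L^r\to L^\infty$ is uniformly bounded.

Put $m=2N+10$ and $I=[U|_{|x|=1},\,2U(0)]$. Let $\mathcal G$ be the space of $C^m$ functions $g(x,t)$ that are periodic in $x$ and vanish for $t\notin I$. Write $\|g\|_k$ for the $C^k$ norm. Our nonlinearity is $f=F_t$, where
\begin{equation}\label{F}
F(x,t)=F_0(t)+g(x,t)+\vartheta\big(F_0(-t)+g(x,-t)\big),\qquad
\vartheta=\begin{cases}1,&N=1,\\ \e,&N\ge2.\end{cases}
\end{equation}
For small $\|g\|_2$ and $\e>0$, conditions $\bf(f_1)$--$\bf(f_3)$ hold with $\gamma=(2+p)/2$, and $F\ge F_0/2\ge(t_+^p-1)/(2p)$. Take $e=1_Q$ in \eqref{ck}. Lemma~\ref{green}(1) and the positivity of $G_0$ give $\kappa_k\ge\kappa_0/2$ for all $k$. Therefore
\begin{equation}\label{c0}
c_0\le C_0 .
\end{equation}

Choose an odd $\psi\in C_c^\infty(\R^N,\R^N)$ with $\int\psi_i\,\partial_jU=\delta_{ij}$. For $y\in\R^N$ we solve for $(v,a)\in\cX\times\R^N$:
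\begin{equation}\label{LS}
v-f(x,G_\e v)=a\cdot\psi(\cdot-y),\qquad\int\psi(\cdot-y)\,G_\e v=0 .
\end{equation}

\begin{lemma}\label{red}
For small $\e\ge0$ and $\|g\|_2$, \eqref{LS} has a unique solution $(v_y,a_y)$ in a ball of fixed radius about $(f_0(U(\cdot-y)),0)$. It tends to the centre as $\e,\|g\|_2\to0$, uniformly in $y$. Put $u_y=G_\e v_y$ and $\Phi_g(y)=J(u_y)$. Then $u_{y+j}=u_y(\cdot-j)$ for $j\in\Z^N$, and the following hold.

{\rm(1)} If $\Phi_g$ is constant, every $u_y$ solves \eqref{eq}.

{\rm(2)} $\partial_s\Phi_{g+sh}|_{s=0}=-R_gh$, where $R_gh(y)=\int[h(x,u_y)+\vartheta h(x,-u_y)]\,dx$.

{\rm(3)} Let $\lambda\ge1$, $\|h\|_1\le\lambda^{-1}$, and $\|g\|_k+\|h\|_k\le C'\lambda^{k-2}$ for $2\le k\le l+2$. Then $|\partial_s^i\partial_y^\nu\Phi_{g+sh}|\le C(l,C')\lambda^{|\nu|}$ for $i+|\nu|\le l$, as long as $|s|\le1$ and $\|g+sh\|_2$ is small.

{\rm(4)} For each $\rho>0$, $u_y(x)-U(x-y)\to0$ in $C^{m-3}$ on $\{(x,y):\dist(x,\Z^N)\ge\rho\}$ as $\e,\|g\|_m\to0$.
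\end{lemma}

\begin{proof}
For $\e=0$ and $g=0$ the centre is a solution, and the linearization there is Fredholm of index zero. An element of its kernel gives $(1-\Delta-f_0'(U))w=a\cdot\psi$ and $\int\psi w=0$. Testing with $\nabla U$ gives $a=0$, and then $w=0$ by Lemma~\ref{U}. By the properties of $G_\e$, the system \eqref{LS} is a $C^1$-small perturbation of this case. Its derivatives up to order $k$ are bounded in terms of $\|g\|_{k+1}$, uniformly in $\e$. So the implicit function theorem applies, with uniformly bounded inverse.

(1) Differentiating the constraint gives $\partial_{y_i}\Phi_g=a_y\cdot\int\psi(\cdot-y)\partial_{y_i}u_y=a_y\cdot\int\partial_i\psi(\cdot-y)u_y$. The last integrals form a matrix close to minus the identity. Hence $a_y=0$.

(2) The constraint does not involve $g$, so $J'(u_y)\partial_su_y=0$.

(3) Near a given solution write $(v,a,y)=(v^0,a^0,y^0)+(v',a',y')/\lambda$, and multiply \eqref{LS} by $\lambda$. The linearization in $(v',a')$ is unchanged. The derivatives of orders $1,\dots,l$ in $(v',a',y',s)$ are bounded independently of $\lambda$. Indeed, $\lambda\|h\|_1\le1$ and $\lambda^{1-k}(\|g\|_{k+1}+\|h\|_{k+1})\le C'$, and the set $\{|G_\e v|\in I\}$ has bounded measure. The energy $\frac12\int vG_\e v-\int F(x,G_\e v)$ also has bounded derivatives in these variables. Implicit differentiation now bounds the derivatives of $\Phi$ in $(y',s)$.

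(4) The $y$-derivatives of $u_y$ up to order $m-2$ are bounded in $L^\infty$. Away from the wells, $-\Delta u_y+u_y=f(x,u_y)+a_y\cdot\psi(x-y)$. Interior gradient estimates for the differentiated equation then bound all mixed derivatives up to order $m-2$. Interpolate with the convergence in $L^r$.
\end{proof}

We want to choose $g$ so that $\Phi_g$ is constant. The operator $R_g$ is a generalized Radon transform, and inverting it loses derivatives. Put $e_n(y)=e^{2\pi in\cdot y}$, and for $\varphi=\sum\varphi_ne_n$ let $[\varphi]_s=\sum(1+|n|)^s|\varphi_n|$. For integers $s$ we have $[\varphi]_s\le C\|\varphi\|_{C^{s+N+1}}$. The following approximate inverse is constructed in the appendix.

\begin{lemma}\label{inv}
There is $n_0$ such that, for small $\e$ and $\|g\|_m$ and for $|n|\ge n_0$, there are smooth complex-valued $h_n[g]\in\mathcal G$ with
\[
\|h_n[g]\|_k\le C_k|n|^{N/2+k}\quad(k\ge0),\qquad[R_gh_n[g]-e_n]_0\le C/|n| .
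\]
They depend continuously on $g\in\mathcal G$ in every $C^k$ norm. The constants do not depend on $\e$, $g$ or $n$.
\end{lemma}

\begin{lemma}\label{zoll}
There are arbitrarily small $\e>0$, and smooth $g\in\mathcal G$ with $\|g\|_m$ arbitrarily small, such that $\Phi_g\equiv c$.
\end{lemma}

\begin{proof}
Put $\alpha=3N+11$. We choose $\lambda_0$ large, then $\eta$ small, then $\e$ small. Let $\lambda_j=2^j\lambda_0$ and $\mathcal B=\{\varphi\text{ real}:[\varphi]_\alpha\le\eta\}$. Split $\varphi\in\mathcal B$ into $\varphi^0$, with frequencies $|n|<\lambda_0$, and $\varphi^j$, with frequencies $\lambda_{j-1}\le|n|<\lambda_j$.

For $|n|<\lambda_0$ choose $\beta_n\in C_c^\infty(I)$ with $\int e_n(x)\beta_n(U(x))\,dx=1$. A multiple of a bump concentrated near $U(0)$ will do. Define
\[
g_0=\re\sum_{|n|<\lambda_0}\varphi_ne_n(x)\beta_n(t),\qquad
g_j=g_{j-1}+\re\sum_{\lambda_{j-1}\le|n|<\lambda_j}\varphi_nh_n[g_{j-1}] .
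\]
By Lemma~\ref{inv},
\begin{equation}\label{inc}
\|g_0\|_k\le C(k,\lambda_0)\eta,\qquad\|g_j-g_{j-1}\|_k\le C_k\eta\lambda_j^{N/2+k-\alpha}.
\end{equation}
Since $\alpha>m+N/2$, the recursion is well defined for small $\eta$, and $g_j\to g$ in $C^m$ with $\|g\|_m\le C(\lambda_0)\eta$. Put $\mathcal E_0=\Phi_{g_0}-c+\varphi^0$ and $\mathcal E_j=\Phi_{g_j}-\Phi_{g_{j-1}}+\varphi^j$. Then
\begin{equation}\label{fix}
\Phi_g=c-\varphi+\mathcal E(\varphi),\qquad\mathcal E(\varphi)=\sum_{j\ge0}\mathcal E_j .
\end{equation}

Fix an integer $S\ge(8N+16)(\alpha+1)$. Let $j\ge1$ and $\lambda=\lambda_j$. Write $g_j-g_{j-1}=sh$ with $s=C\eta\lambda^{N/2+2-\alpha}$. By \eqref{inc}, for a suitable $C$ and small $\eta$, Lemma~\ref{red}(3) applies to $g_{j-1}$ and $h$ with $l=S+N+3$ and $C'=2$. Taylor's formula in $s$, Lemma~\ref{red}(2) and Lemma~\ref{inv} give
\begin{align*}
[\mathcal E_j]_0&\le C\eta\lambda^{-\alpha-1}+Cs^2\lambda^{N+1}\le C\eta\lambda^{-\alpha-1},\\
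[\mathcal E_j]_S&\le C\eta\lambda^{S-\alpha}+Cs\lambda^{S+N+1}\le C\eta\lambda^{S-\alpha+2N+3}.
\end{align*}
By H\"older's inequality and the choice of $S$,
\begin{equation}\label{gain}
[\mathcal E_j]_{\alpha+1/4}\le C\eta\lambda_j^{-1/2},
\end{equation}
with $C$ independent of $\lambda_0$. Fix $\lambda_0$ so that these bounds sum to at most $\eta/2$.

For $\e=0$ we have $R_0g_0=\varphi^0$, so $[\mathcal E_0]_\alpha\le C(\lambda_0)\eta^2\le\eta/4$. As $\e\to0$, the functions $\Phi_{g_0}$ converge uniformly and stay bounded in every $C^k$, uniformly in $\varphi\in\mathcal B$. Hence $[\mathcal E_0]_\alpha\le\eta/2$ for small $\e$.

Thus $\mathcal E$ maps $\mathcal B$ into itself. The set $\mathcal B$ is convex, and compact for $[\cdot]_0$. Each $\mathcal E_j$ is a continuous function of finitely many coefficients, and the series converges uniformly. Schauder's theorem gives $\varphi=\mathcal E(\varphi)$. Then $\Phi_g\equiv c$ by \eqref{fix}.

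Finally, suppose that $[\varphi]_{\alpha'}<\infty$ for some $\alpha'\ge\alpha$. Then \eqref{inc} and \eqref{gain} hold with $\alpha'$ in place of $\alpha$ and larger constants, since Lemma~\ref{red}(3) allows any $C'$. As $\mathcal E_0$ is smooth, $[\varphi]_{\alpha'+1/4}<\infty$. So $\varphi$ is smooth, and by \eqref{inc} so is $g$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Take a sequence of pairs $(\e,g)\to0$ from Lemma~\ref{zoll}. For each pair, the $u_y$ are solutions of energy $c$. We prove that (1) or (2) holds far enough along the sequence. The inequality $c\le c_*$ then follows, because the splitting in Section~2 shows that $c_*$ is a sum of positive critical values.

\medskip
\noindent{\bf The case $N=1$.} Since $0\notin\sigma(L_\e)$, the origin is a hyperbolic fixed point of the map $(u(0),u'(0))\mapsto(u(1),u'(1))$. Its local stable manifold is an arc through $0$, symmetric about $0$ because $f$ is odd. For all sufficiently negative $y$, the point $(u_y(0),u_y'(0))$ lies on this arc. It depends continuously on $y$, is never $0$, and tends to $0$ as $y\to-\infty$. So these points and their negatives cover a punctured neighbourhood of $0$ in the arc. If $u\in K\setminus\{0\}$, then $(u(j),u'(j))$ lies in this neighbourhood for large $j$. Hence $u=\pm u_y$ for some $y$.

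\medskip
\noindent{\bf The case $N\ge2$.} By \eqref{c0}, it suffices to exclude a sequence of nontrivial solutions $u$ with $J(u)\le MC_0$ that do not belong to the family. We suppress the index and pass to subsequences freely.

{\bf Step 1. Decomposition.} Put $v=f(x,u)$. Since $|f|\le C|t|^{p-1}$, $\bf(f_3)$ gives $\|v\|_{L^{p'}}\le C$. Each $u$ is bounded, and
\[
\|u\|_{L^\infty}\le C\|v\|_{L^r}\le C\|u\|_{L^\infty}^{p-1-p/r},\qquad p-1-p/r<1 .
\]
So $u$ and $v$ are uniformly bounded in $\cX\cap L^\infty$. By Lemma~\ref{green}(1),
\begin{equation}\label{loc}
\sup_{Q+j}|u|\le C\sum_ie^{-|i-j|/2}\|v\|_{L^r(Q+i)} .
\end{equation}
Hence the set $P$ of those $j$ where the left side exceeds a fixed small constant has bounded cardinality. The iteration in Lemma~\ref{orb}(3) shows that $P\ne\emptyset$ and $|u(x)|\le Ce^{-\dist(x,P)/4}$.

Split $P$ into $n\ge1$ clusters that move apart. Since $u=G_0v+o(1)$ in $\cX$, the translates of $u$ to each cluster converge in $L^r_{loc}$ to a solution in $X$ of $-\Delta u+u=f_0(u)$. The limit is nontrivial by \eqref{loc}, and has energy at most $MC_0$ by Fatou's lemma. By Lemma~\ref{U},
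\[
v-\sum_{i=1}^nf_0(U(\cdot-y_i))\to0\ \text{ in }\cX,\qquad|y_i-y_j|\to\infty\quad(i\ne j).
\]
Put $u_i=u_{y_i}$ and $w=u-\sum u_i$. Then $\|w\|_{L^\infty}\to0$. Moving each $y_i$ by $o(1)$, we may arrange that
\begin{equation}\label{orth}
\int\psi(\cdot-y_i)\,w=0,\qquad i=1,\dots,n .
\end{equation}
Indeed, as functions of the displacements $z_i$, these integrals converge locally uniformly to $\int\psi(\cdot-z_i)U$. This map vanishes at $0$ with derivative the identity, so a degree argument applies. If $n=1$, then $(v,0)$ solves \eqref{LS}, and $u=u_{y_1}$ by uniqueness. Hence $n\ge2$.

{\bf Step 2. Tails.} Choose $b_i\in\Z^N$ such that $y_i-b_i$ converges. Write $\Gamma=\Gamma_\e$, and put
\[
\mu=\max_{i\ne j}\Gamma(b_i-b_j),\qquad\omega_{ij}=\lim\frac{b_j-b_i}{|b_j-b_i|}.
\]
We have $\Gamma(j)\Gamma(l)\le\Gamma(j+l)$, and hence $\Gamma(j-l)\le C\Gamma(j)e^{2|l|}$. Also $\Gamma(j-l)/\Gamma(j)\to e^{\omega\cdot l}$ when $|j|\to\infty$ and $j/|j|\to\omega$.

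As in Step 1, $|u_i|\le Ce^{-|x-b_i|/4}$. Since $f$ vanishes to infinite order at $t=0$, it follows that $|f(x,u_i)|\le Ce^{-3|x-b_i|}$. Apply Lemma~\ref{green}(2) and dominated convergence to $u_i=G_\e f(x,u_i)$. This gives $|u_i|\le C\Gamma(l-b_i)$ on $Q+l$, and
\begin{equation}\label{tail}
\frac1\mu\sum_{j\ne i}u_j(\cdot+y_i)\to H_i(x):=\sum_{j\ne i}c_{ij}e^{\omega_{ij}\cdot x}\quad\text{in }L^r_{loc}.
\end{equation}
Here $c_{ij}\ge0$, and $c_{ij}>0$ exactly when $\lim\Gamma(b_i-b_j)/\mu>0$. This relation is symmetric, and holds for at least one pair.

{\bf Step 3. The linearized equation.} We have $L_\e w=Ww+E$, where
\[
W=\int_0^1f_t\Big(x,\sum u_j+sw\Big)ds,\qquad E=f\Big(x,\sum u_j\Big)-\sum f(x,u_j).
\]
Since $|f_t|\le Ct^2$ for bounded $t$,
\begin{equation}\label{WE}
|W|\le C\Big(|w|+\sum|u_j|\Big)^2,\qquad|E|\le C\sum_{i\ne j}u_i^2|u_j|\le C\mu\sum_i|u_i| .
\end{equation}
Let $\nu=\mu+\|w\|_{L^\infty}$ and $s=\lim\mu/\nu$. By Lemma~\ref{green}(1), $w(\cdot+y_i)/\nu$ converges in $L^r_{loc}$ to a bounded function $w_i$. By \eqref{orth} and \eqref{tail},
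\begin{equation}\label{lin}
-\Delta w_i+w_i=f_0'(U)(w_i+sH_i),\qquad\int\psi\,w_i=0 .
\end{equation}
The right side of the equation decays exponentially, so $w_i\in H^2$.

Suppose that $s=0$. Then all $w_i$ vanish by Lemma~\ref{U}. By \eqref{WE}, $(Ww+E)/\nu\to0$ in $L^r(Q+l)$, uniformly in $l$. Hence $\|w\|_{L^\infty}/\nu\to0$, which contradicts $s=0$. So $s>0$.

{\bf Step 4. The forces do not balance.} Test \eqref{lin} with $\nabla U$ and integrate by parts:
\[
0=-\int H_i\,\nabla\big(f_0(U)\big)=\Big(\int f_0(U)e^{x_1}\,dx\Big)\sum_{j\ne i}c_{ij}\omega_{ij}\quad\text{for every }i .
\]
Choose a vector $e$ orthogonal to no $\omega_{ij}$. Among the indices $i$ for which some $c_{ij}$ is positive, take one with $e\cdot b_i$ minimal. Then $e\cdot\omega_{ij}>0$ whenever $c_{ij}>0$, so the sum is not zero. This contradiction proves the theorem.\hfill$\Box$

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{green}.} For a fixed operator, asymptotics of this kind are due to Murata and Tsuchida \cite{MT} and to Kha, Kuchment and Raich \cite{KKR}. We need them uniformly in $\e$.

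The operator $L_\e$ has negative spectrum, because $\Lambda$ exceeds the first Dirichlet eigenvalue of the unit ball. For $\zeta\in\mathbb C^N$, let $L_\e(\zeta)$ be $L_\e$ in $L^r(Q)$ with the conditions $u(x+j)=e^{-\zeta\cdot j}u(x)$. It has compact resolvent. The eigenvalues of $L_0(\zeta)$ are $1-(\zeta+2\pi in)\cdot(\zeta+2\pi in)$, $n\in\Z^N$.

{\bf Step 1. Resolvent convergence.} Let $\e\to0$, let $(\zeta,z)$ converge, and let $(L_\e(\zeta)-z)u=v$ with $u$ and $v$ bounded in $L^r(Q)$. We claim that $u$ is bounded in $L^\infty(Q)$, and that a subsequence converges in $L^r(Q)$ to a solution of the limit equation with $\e=0$. Away from the lattice, $u$ is bounded in $W^{2,r}$.

If $N=1$, the transfer matrix of $u''+(\pi/\e)^2u=0$ across $(-\e,\e)$ is the identity. By variation of constants, $u$ is bounded and $(u,u')(\e)-(u,u')(-\e)\to0$. The claim follows.

Let $N\ge2$, and let $B_s$ be the ball of radius $s$ about $0$. Suppose that $\sup_Q|u|\to\infty$, and divide $u$ by this supremum. On $\e<|x|<\frac12$ we then have $\Delta u\to0$ in $L^r$, and $u\to0$ on the outer sphere. The maximum principle gives
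\[
|u(x)|\le(\e/|x|)^{N-2}\sup_{B_\e}|u|+o(1).
\]
So $\sup_{B_\e}|u|\to1$, and $u(\e\,\cdot)$ converges locally uniformly to a function $\phi\ne0$ with $-\Delta\phi=\Lambda1_{B_1}\phi$ and $|\phi|\le|x|^{2-N}$ outside $B_1$. A nonzero spherical harmonic component of degree $l$ must be a multiple of $|x|^{2-N-l}$ outside $B_1$. Matching at $|x|=1$ forces the Bessel function of order $N/2-2+l$ to vanish at $\sqrt\Lambda$, which we excluded. Hence the original $u$ is bounded. The singularity of its limit at $0$ is removable, and the claim follows.

Arguing by contradiction, we deduce the following on every compact set of $(\zeta,z)$ where $L_0(\zeta)-z$ is invertible. For small $\e$, the inverse $(L_\e(\zeta)-z)^{-1}$ exists, is uniformly bounded from $L^r$ to $L^\infty$, and converges uniformly in the operator norm of $L^r$.

{\bf Step 2. Proof of (1).} Put $\mathcal R(\zeta)=L_\e(\zeta)^{-1}$. By Step 1 it exists for $|\re\zeta|\le\frac12$. Floquet theory gives $0\notin\sigma(L_\e)$ and
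\begin{equation}\label{floq}
G_\e(j)=(2\pi)^{-N}\int_{[-\pi,\pi]^N}\mathcal R(\xi+i\theta)e^{-(\xi+i\theta)\cdot j}\,d\theta
\end{equation}
with $\xi=0$. Since $\mathcal R$ is holomorphic and periodic in $\theta$, we may move $\xi\in\R^N$ as long as $\mathcal R(\xi+i\,\cdot)$ exists. The choice $\xi=j/(2|j|)$ gives (1).

{\bf Step 3. Proof of (2).} For $|\xi|\le1$ and $\theta\in[-\pi,\pi]^N$, the operator $L_0(\xi+i\theta)$ is singular only when $|\xi|=1$ and $\theta=0$. Near these points it has exactly one eigenvalue in $|z|\le1$. Integrating the resolvent over $|z|=1$ gives, in a fixed complex neighbourhood of the unit sphere,
\[
\mathcal R(\zeta)=\Pi_\e(\zeta)/\mu_\e(\zeta)+\mathcal H_\e(\zeta).
\]
Here $\Pi_\e$ and $\mathcal H_\e$ are holomorphic and uniformly bounded from $L^r$ to $L^\infty$. Moreover $\mu_\e\to1-\zeta\cdot\zeta$, and $\Pi_\e\to\Pi_0$ in norm on $L^r$, where $\Pi_0(\zeta)v=e^{-\zeta\cdot x}\int_Qe^{\zeta\cdot z}v$.

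Since $V_\e$ is real and even, the holomorphic function $\mu_\e$ is even, and real on $\R^N$. Its real zero set bounds a symmetric strictly convex body that converges smoothly to the unit ball. Let $d_\e$ be the support function of this body. Near the sphere, $\re\mu_\e(\xi+i\theta)\ge\mu_\e(\xi)+|\theta|^2/2$. Together with Step 1, this shows that \eqref{floq} holds for all $\xi$ in the interior of the body.

Let $\omega=j/|j|$, and let $\xi=\nabla d_\e(j)$ be the boundary point with outer normal $\omega$. Write $\theta=\theta_1\omega+\theta'$ with $\theta'\perp\omega$. By the implicit function theorem, near $\theta=0$,
\[
\mathcal R(\xi+i\theta)=\frac{\mathcal A(\theta')}{b(\theta')-i\theta_1}+\text{a holomorphic function},
\]
with uniform bounds. Here $b(0)=0$, $\nabla b(0)=0$, $b\to\sqrt{1+|\theta'|^2}-1$ smoothly, and $\mathcal A(0)-\frac12\Pi_0(\omega)\to0$. In particular $\re b\ge|\theta'|^2/4$.

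Use \eqref{floq} at $\xi-s\omega$ with $s\downarrow0$; this replaces $b$ by $b+s$. Multiply the singular term by a fixed cut-off $\chi(\theta_1)\chi(|\theta'|)$ near $0$. The rest of $\mathcal R$ is uniformly smooth on the torus and contributes $O(|j|^{-N})$. The identity
\[
\int_\R\frac{e^{-i\theta_1|j|}}{b+s-i\theta_1}\,d\theta_1=2\pi e^{-(b+s)|j|}
\]
changes by $O(|j|^{-N})$ when $\chi(\theta_1)$ is inserted, by integration by parts. Hence
\[
e^{d_\e(j)}G_\e(j)=(2\pi)^{1-N}\int\chi(|\theta'|)\mathcal A(\theta')e^{-|j|b(\theta')}\,d\theta'+O(|j|^{-N}).
\]
Rescaling $\theta'$ by $|j|^{-1/2}$ and using dominated convergence gives (2), with $C_N=\frac12(2\pi)^{-(N-1)/2}$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{inv}.} We have $D^2U(0)=-\kappa\,\mathrm{Id}$ with $\kappa>0$, since otherwise the radial equation would make $U$ constant. Fix a small $\rho\in(0,\frac1{100})$. By Lemma~\ref{red}(4) and a periodic cut-off in $x$, there is a function $\tilde u(x,y)$ that equals $u_y(x)$ for $\dist(x,\Z^N)\ge\rho$ and is as close as we wish to $U(x-y)$ in $C^{m-3}(\R^{2N})$. Choose $\beta\in C_c^\infty(I)$ equal to $1$ near $U(\{|x|\le11\rho\})$ and to $0$ near $U(\{|x|\ge19\rho\})$.

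Let $z_1=4\rho n/|n|$ and $z_2=10\rho n/|n|$. Write $1=\eta_1+\eta_2$, where the $\eta_i$ are periodic, uniformly smooth, and vanish where $\dist(y+z_i,\Z^N)\le2\rho$. It suffices to approximate $\eta_ie_n$ for each $i$, so we drop the index $i$. The vector $\theta=-\nabla U(z)$ is a positive multiple of $n$. Define $\sigma$ by $\sigma\theta=2\pi n$. Then $\sigma$ is comparable to $|n|$.

On $|y-x|\le20\rho$, the function $y\mapsto\tilde u(x,y)-\theta\cdot y$ is strictly concave. Let $H(x)$ be its maximum, attained at $Y(x)$. The map $Y$ is $C^1$-close to $x\mapsto x-z$, and so is a diffeomorphism of $\R^N$. Taylor's formula gives
\[
\tilde u(x,y)-H(x)=\theta\cdot y-\tfrac12|w|^2,\qquad w=T(x,y)^{1/2}(Y(x)-y),
\]
where $T$ is a weighted average of $-\partial_y^2\tilde u$. Since $\partial_xw=\sqrt\kappa\,\mathrm{Id}+O(\rho)$, the map $x\mapsto w$ is a change of variables on $|x-y|\le20\rho$. Define
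\[
a(x)=\eta(Y(x))\,|\det(\partial_xw)(x,Y(x))|,\qquad
h(x,t)=\Big(\frac\sigma{2\pi}\Big)^{N/2}e^{i\pi N/4}a(x)\beta(t)e^{i\sigma(t-H(x))}.
\]
Since $H(x+j)=H(x)-\theta\cdot j$, the function $h$ is periodic in $x$. It vanishes for $\dist(x,\Z^N)\le\frac32\rho$. So we may replace $u_y$ by $\tilde u$ in $R_gh$, and the term with $\vartheta$ vanishes. Therefore
\[
R_gh(y)=e_n(y)\Big(\frac\sigma{2\pi}\Big)^{N/2}e^{i\pi N/4}\int b(w,y)e^{-i\sigma|w|^2/2}\,dw
=\frac{e_n(y)}{(2\pi)^N}\int\hat b(\xi,y)e^{i|\xi|^2/2\sigma}\,d\xi .
\]
Here $b=a\beta(\tilde u)/|\det\partial_xw|$ has compact support in $w$, is bounded in $C^{m-6}=C^{2N+4}$, and satisfies $b(0,y)=\eta(y)$. It follows that $R_gh=e_n\cdot(\eta+O(1/\sigma))$, with the error measured in $C^{N+1}$. Multiplication by $e_n$ preserves $[\cdot]_0$, so $[R_gh-\eta e_n]_0\le C/|n|$.

Finally, replace $a$ and $H$ by their convolutions, at scale $1/|n|$, with a kernel in $C_c^\infty$ of integral $1$ whose moments of orders $1,\dots,m$ vanish. Periodicity is preserved, and for large $|n|$ the new $h$ still vanishes for $\dist(x,\Z^N)\le\rho$. For $k\le N+1$, both $a$ and $\sigma H$ change by $O(|n|^{k-2N-4})$ in $C^k$. So $h$ and $R_gh$ change by $O(|n|^{-N/2-3})$ in $C^{N+1}$. The new $h$ satisfies $\|h\|_k\le C_k|n|^{N/2+k}$ for all $k$, and every step depends continuously on $g$.\hfill$\Box$

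\end{document}
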